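\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the chromatic number of a thin plane layer: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanel-Belov, Voronov and Cherkashin proved that $\chi(\R^2\times[0,\eps]^2)\geq 6$ for every $\eps>0$. We give a short elementary proof. It constructs a finite set in the layer and rules out five colors by evaluating one sum of terms $0,\pm1$ in two ways.
\end{abstract}

\medskip
{\bf Keywords:} chromatic number of the plane, chromatic numbers of layers, winding number.

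\section{Introduction}

A coloring of a subset $X$ of Euclidean space is \emph{proper} if any two points at distance $1$ have different colors. The least number of colors in a proper coloring is denoted by $\chi(X)$. The Nelson--Hadwiger problem asks for $\chi(\R^2)$.

Kanel-Belov, Voronov and Cherkashin~\cite{KVC} posed the same problem for the \emph{layers} $\R^2\times[0,\eps]^d$. Their main theorem says that for $d=2$ five colors never suffice, however thin the layer is. Most of their proof is a search, in an unknown coloring, for a small triangle of a special shape whose vertices have three different colors.

We avoid this search by fixing all the triangles in advance. Two nearby points $u,v$ are joined by unit segments to every vertex of a closed zigzag running near the unit circle. If $u$ and $v$ have different colors, then three colors are left for the zigzag, and they must wind around it a nonzero number of times. On the other hand, we shrink the zigzag across triangles that cannot carry three colors, and this shows that the winding number is zero. So $u$ and $v$ have the same color, and a chain of such pairs gives a contradiction.

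\section{On the chromatic numbers of the plane and of layers}

\subsection{The plane}

The upper bound $\chi(\R^2)\leq7$ comes from Isbell's hexagonal coloring (see~\cite{Had}). De Grey~\cite{dG} proved $\chi(\R^2)\geq5$ in 2018. A 2026 preprint of OpenAI~\cite{OAI} proves $\chi(\R^2)\geq6$, which implies the lower bounds for layers. That much deeper result uses ergodic structure theory to pass to measurable colorings, and then analyzes the interfaces between colors. We use neither of these lower bounds.

When an interval of distances is forbidden, Currie and Eggleton~\cite{CE} showed that six colors are needed, and Voronov~\cite{Vor} raised this to seven. Both arguments rest on a small disc containing three colors. A shorter proof that such a disc exists is given in~\cite{CJW}; it depends on having a whole interval of forbidden distances.

\subsection{Layers}

The proof in~\cite{KVC} has four steps.
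\begin{enumerate}
\item Every neighborhood of a long plane curve contains an odd cycle with unit edges.
\item Hence, by a study of the outer boundaries of two-colored regions, every proper coloring of the plane has arbitrarily small discs containing three colors.
\item Applied to an auxiliary majority coloring, defined by pentagons in the square $[0,\eps]^2$, this gives a three-colored triangle almost parallel to the square.
\item The inverse function theorem gives a fourth point for which three circles of common neighbors contain odd cycles simultaneously.
\end{enumerate}
A generalization of step 2 is derived from dimension theory in~\cite{KVC}, and from the Knaster--Kuratowski--Mazurkiewicz lemma in~\cite{CKSV}, where the method is extended to prove $\chi(\R^3\times[0,\eps]^6)\geq10$.

Our proof needs none of the four steps. Its only topological ingredient is a finite sum, and rotational symmetry lets us adjust one radius at a time by the intermediate value theorem.

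Several ideas are borrowed. Forbidden radii, and the observation that a three-colored triangle joined to an odd cycle requires six colors, are from~\cite{KVC}. Lemma~\ref{chain} combines the principle of the Moser spindle~\cite{MM} with the way a two-colored pair is found in~\cite{KVC}. Winding numbers of $3$-colorings are a standard tool (see, for example,~\cite{KS}), and their invariance is the usual count behind Sperner's lemma. The proof of Lemma~\ref{wind} is a discrete form of the classical horizontal chord argument. Finally, $3$-colorings of a circle around a point where several colors meet are studied in~\cite{Vor} and by Parts~\cite{Parts}, who uses a graph of the type in Lemma~\ref{wind}, with $N=18$ and $m=4$.

\section{Main results}

\subsection{Chromatic numbers of two-dimensional layers}

Both theorems below are due to Kanel-Belov, Voronov and Cherkashin. Our contribution is the proof of the first.

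\begin{theorem}\label{main}
For every $\eps>0$,
$$\chi(\R^2\times[0,\eps]^2)\geq6.$$
\end{theorem}

The accompanying bounds take a few lines. We include them, with essentially the original arguments.

\begin{theorem}\label{rest}
For every $\eps>0$ we have $\chi(\R^2\times[0,\eps])\geq5$. If $d\eps^2<3/7$, then $\chi(\R^2\times[0,\eps]^d)\leq7$.
\end{theorem}

\subsection{Winding numbers and monochromatic pairs}

Colors will be integers, and $c(x)$ denotes the color of $x$. Define $s(x,y)\in\{-1,0,1\}$ by
$$s(x,y)\equiv c(y)-c(x)\pmod 3.$$
Then $s(y,x)=-s(x,y)$. For a closed polygon $Z=(x_0,\dots,x_{N-1})$, with indices modulo $N$ and repeated vertices allowed, put
$$W(Z)=\sum_{j=0}^{N-1}s(x_j,x_{j+1}).$$
This is three times the winding number mentioned above.

\begin{lemma}\label{wind}
Let the vertices of $Z$ have colors in $\{0,1,2\}$, and let $m$ be an integer. If $c(x_j)$ differs from both $c(x_{j+m-1})$ and $c(x_{j+m})$ for every $j$, then $W(Z)\neq0$.
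\end{lemma}

Identify $\R^2$ with $\CC$. After a translation, the layer $\R^2\times[0,\eps]^d$ contains the open set
$$L_d=\{(z,w)\in\CC\times\R^d:\ |w|<\eps/2\}.$$
We call $w$ the \emph{height} of the point $(z,w)$. For $d=2$ we also regard heights as complex numbers.

\begin{lemma}\label{pair}
There is a finite set $X\subset L_2$ containing two distinct points $(0,\pm b)$ that have the same color in every proper $5$-coloring of $X$.
\end{lemma}

\begin{lemma}\label{chain}
Suppose a finite set $X\subset L_d$ contains two distinct points $(0,\pm b)$ that have the same color in every proper $q$-coloring of $X$. Then some finite subset of $L_d$ has no proper $q$-coloring.
\end{lemma}

\section{Proofs}

We first recall the source of odd cycles used in~\cite{KVC}.

\begin{definition}
A number $r$ is a \emph{forbidden radius} if a circle of radius $r$ contains the vertices of an odd cycle with unit edges.
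\end{definition}

Forbidden radii are dense in $(1/2,\infty)$. Indeed, if $\alpha\in(0,1/2)$ is a fraction with odd denominator and $r=1/(2\sin\pi\alpha)$, then the points $re^{2\pi i\alpha j}$ form such a cycle.

Let $T\subset\R^4$ be a nondegenerate triangle with circumcenter $o$ and circumradius $\rho<1$. Denote by $T^\perp$ the circle with center $o$ and radius $\sqrt{1-\rho^2}$ in the plane through $o$ orthogonal to the plane of $T$. Each of its points is at distance $1$ from all three vertices of $T$.

\begin{definition}
Such a triangle $T\subset L_2$ is \emph{good} if $T^\perp$ lies in $L_2$ and has forbidden radius.
\end{definition}

\begin{prop}\label{good}
Suppose the vertices $x,y,y'$ of a good triangle $T$, together with an odd cycle on $T^\perp$, are properly $5$-colored. Then
$$s(x,y')=s(x,y)+s(y,y').$$
\end{prop}

\begin{proof}
The cycle uses at least three colors, none of which can appear at $x,y,y'$. So two of these vertices have the same color, and the identity follows from the antisymmetry of $s$.
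\end{proof}

\subsection{Proof of Lemma~\ref{wind}}

Suppose $W(Z)=0$. Then the rules $F(0)=c(x_0)$ and $F(j+1)=F(j)+s(x_j,x_{j+1})$ define an $N$-periodic integer function with $F(j)\equiv c(x_j)\pmod3$. By hypothesis, none of the integers
$$F(m)-F(0),\quad F(m)-F(1),\quad F(m+1)-F(1),\quad F(m+1)-F(2),\quad\dots$$
is zero. Consecutive ones differ by at most $1$, so they all have the same sign. But periodicity gives $\sum_{j=0}^{N-1}\bigl(F(j+m)-F(j)\bigr)=0$, a contradiction. \qed

\subsection{Proof of Lemma~\ref{pair}}

\noindent{\bf (i).} {\it The outer zigzag.}

\medskip\noindent
Fix a rational multiple $\theta$ of $\pi$, slightly larger than $\pi/3$, such that $R=1/|e^{i\theta}-1|$ satisfies $0<1-R^2<\eps^2/4$. Let $n$ be a large integer for which $m=n\theta/\pi$ is an even integer, and put $\zeta=e^{i\pi/n}$. Define $h>0$ by
$$4h^2=2R^2\bigl(\cos(\theta-\pi/n)-\cos\theta\bigr).$$
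These choices give
\begin{equation}\label{unit}
R^2|\zeta^m-1|^2=1,\qquad R^2|\zeta^{m-1}-1|^2+4h^2=1.
\end{equation}
As $n\to\infty$, the number $h$ has order $n^{-1/2}$, so $h\to0$ and $nh\to\infty$. In particular, we may assume that $h+1/n<\sqrt{1-R^2}$.

Let $Z_0$ be the closed polygon with vertices
$$x_j=\bigl(R\zeta^j,\,(-1)^jh\bigr),\qquad j \bmod 2n.$$
Since $m$ is even, \eqref{unit} says that $x_j$ is at distance $1$ from $x_{j+m}$ and from $x_{j+m-1}$. Every $x_j$ is also at distance $1$ from the two points
$$u=(0,b),\quad v=(0,-b),\qquad\text{where } b=i\sqrt{1-R^2-h^2}.$$
All these points lie in $L_2$.

\medskip
\noindent{\bf (ii).} {\it Good triangles leading to the center.}

\medskip\noindent
Put $r_0=R$ and $r_k=R(n+1-k)/n$ for $1\leq k\leq n+1$, so that $r_1=R$ and $r_{n+1}=0$. Let $\tau_0,\tau_1,\dots$ be the periodic sequence $1,-1,i,1,-1,i,\dots$. We will choose heights satisfying
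\begin{equation}\label{heights}
w_0=h,\qquad w_1=-h,\qquad |w_k-h\tau_k|\leq1/n\quad(2\leq k\leq n+1)
\end{equation}
so that all the triangles
$$T_k=\bigl\{(r_k,w_k),\ (r_{k+1}\zeta,w_{k+1}),\ (r_{k+2},w_{k+2})\bigr\},\qquad 0\leq k\leq n-1,$$
are good. They lie in $L_2$, because $|w_k|\leq h+1/n<\eps/2$.

Translate $T_k$ by $(-r_k,0)$ and dilate it by $1/h$. Its vertices are then within $5/(nh)$ of the vertices of the fixed triangle $\{(0,1),(0,-1),(0,i)\}$, and $5/(nh)\to0$. The circumcenter, circumradius and plane of a nondegenerate triangle depend continuously on its vertices. Hence, uniformly in $k$ and in the heights~\eqref{heights}, the circumradius of $T_k$ and the height of its circumcenter tend to $0$, and the direction of its plane tends to $\{0\}\times\CC$. The direction of the plane of $T_k^\perp$ therefore tends to $\CC\times\{0\}$, and all heights on $T_k^\perp$ tend to $0$ uniformly. Fix $n$ so large that, for every choice~\eqref{heights}, each $T_k$ is nondegenerate, has circumradius less than $1/2$, and satisfies $T_k^\perp\subset L_2$.

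It remains to make the radii of the circles $T_k^\perp$ forbidden. We do this for $k=0,1,\dots,n-1$ in turn. Given $w_k$ and $w_{k+1}$, put $w_{k+2}=h\tau_{k+2}+t$ with $t$ real, and let $\rho(t)$ be the circumradius of $T_k$. The squared circumradius of a triangle is a rational function of its squared sides, so $\rho(t)^2$ is a rational function of $t$. It is unbounded as $t\to\infty$, since $2\rho$ is at least the longest side. Thus it is not constant on $[-1/n,1/n]$. By continuity, the values of $\sqrt{1-\rho(t)^2}$ on this segment fill an interval of positive length in $(1/2,1)$. Choose $t\in[-1/n,1/n]$ for which this value is a forbidden radius. Then $T_k$ is good.

\medskip
\noindent{\bf (iii).} {\it The set $X$.}

\medskip\noindent
For $0\leq k\leq n+1$ and residues $j \bmod 2n$ with $j\equiv k\pmod2$, put
$$p_{k,j}=(r_k\zeta^j,w_k).$$
For $k\leq n-1$, the two triangles
\begin{equation}\label{tri}
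\{p_{k,j},\ p_{k+1,j\pm1},\ p_{k+2,j}\}
\end{equation}
are the images of $T_k$ under $(z,w)\mapsto(\zeta^jz,w)$ and $(z,w)\mapsto(\zeta^j\bar z,w)$. These isometries preserve $L_2$, so both triangles are good. Let $X$ consist of $u$, $v$, all the points $p_{k,j}$, and an odd cycle on $T^\perp$ for each triangle $T$ in~\eqref{tri}.

For $0\leq k\leq n$, let $Z_k$ be the closed $2n$-gon whose $j$th vertex is $p_{k,j}$ or $p_{k+1,j}$, according to the parity of $j$. For $k=0$ this is the zigzag from (i).

\medskip
\noindent{\bf (iv).} {\it The points $u$ and $v$ have the same color.}

\medskip\noindent
Suppose that $c(u)\neq c(v)$ in a proper $5$-coloring of $X$. Number the colors $0,\dots,4$ so that $c(u)=3$ and $c(v)=4$. By (i), the polygon $Z_0$ satisfies the hypotheses of Lemma~\ref{wind}. Hence $W(Z_0)\neq0$.

The polygon $Z_{k+1}$ is obtained from $Z_k$ by replacing each vertex $p=p_{k,j}$ by $p'=p_{k+2,j}$, while its neighbors $x=p_{k+1,j-1}$ and $y=p_{k+1,j+1}$ stay in place. Proposition~\ref{good}, applied to the two triangles~\eqref{tri}, gives
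$$s(x,p')+s(p',y)=s(x,p)+s(p,p')+s(p',p)+s(p,y)=s(x,p)+s(p,y).$$
Therefore $W(Z_0)=W(Z_1)=\dots=W(Z_n)$. But every second vertex of $Z_n$ is the same point $(0,w_{n+1})$, so the terms of $W(Z_n)$ cancel in pairs. Thus $W(Z_0)=0$, a contradiction. \qed

\subsection{Proof of Lemma~\ref{chain}}

Let $l$ be a large integer and $\delta=1/(4l)$. Since $X$ is finite and $L_d$ is open, a small rotation about the origin keeps $X$ inside $L_d$ and takes the points $\pm(0,b)$ to points of the form $\pm(\delta,b')$. Put
$$y_j=\bigl(2\delta j,\,(-1)^jb'\bigr),\qquad 0\leq j\leq2l.$$
Each pair $\{y_j,y_{j+1}\}$ is the image of the pair $\pm(\delta,b')$ under an isometry $(z,w)\mapsto(z_0\pm z,w)$, which preserves $L_d$. Take the union of the corresponding $2l$ copies of $X$. In a proper $q$-coloring of this union all the $y_j$ would have the same color, although $|y_{2l}-y_0|=1$. \qed

\subsection{Proof of Theorem~\ref{main}}

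Apply Lemma~\ref{chain}, with $d=2$ and $q=5$, to the set given by Lemma~\ref{pair}. \qed

\medskip
\textbf{Remark.} The points $u$, $v$ and $p_{k,j}$ lie in the unit ball, and the translations in Lemma~\ref{chain} have $|z_0|<1$. So for every $\eps$ the resulting finite set lies in a ball of radius $3$. This recovers the observation of~\cite{KVC} that a region of diameter independent of $\eps$ suffices.

\subsection{Proof of Theorem~\ref{rest}}

\noindent{\bf Lower bound.} Choose a forbidden radius $r<1$ with $b=\sqrt{1-r^2}<\eps/2$. Let $X\subset L_1$ consist of the points $(0,\pm b)$ and an odd cycle on the circle $|z|=r$, $w=0$. In a proper $4$-coloring, the cycle leaves at most one color for the two points. Apply Lemma~\ref{chain} with $d=1$ and $q=4$.

\medskip
\noindent{\bf Upper bound.} Choose $a>1/\sqrt7$ with $4a^2+d\eps^2<1$. In Isbell's $7$-coloring by regular hexagons of side $a$, each hexagon has diameter $2a$, and distinct hexagons of one color are at distance at least $\sqrt7\,a$. Give $(z,w)$ the color of a hexagon containing $z$. The distance between two points of one color is then either at most $\sqrt{4a^2+d\eps^2}<1$ or at least $\sqrt7\,a>1$. \qed

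\section{Conclusion and questions for further research}

The second thin dimension is what gives a triangle a whole circle of common neighbors. In $\R^3$ a triangle has at most two, so Proposition~\ref{good} has no direct analogue there. The bound $\chi(\R^2\times[0,\eps])\geq6$, asked for in~\cite{KVC}, follows from~\cite{OAI}, but we know no elementary proof of it.

\begin{question}
Is there an elementary construction of a set as in Lemma~\ref{pair} inside $L_1$?
\end{question}

It was also asked in~\cite{KVC} whether, for some $d$, arbitrarily thin layers $\R^2\times[0,\eps]^d$ require seven colors. By Lemma~\ref{chain}, it would suffice to prove Lemma~\ref{pair} in $L_d$ for six colors. The zigzag would then have four colors available, and Lemma~\ref{wind} would no longer apply.

\end{document}
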